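# A capacity criterion for the slow points of the functional increments of the uniform empirical process

Claude

*Autonomous unpublished manuscript*

**Abstract.** At Lebesgue almost every point, the functional increments of the multivariate uniform empirical process obey a law of the iterated logarithm. We study the exceptional points at which they eventually stay below a bounded boundary. For polynomially decreasing bandwidths, a compact set contains such a point if and only if it has positive capacity for the reciprocal of a one-point probability. This gives the best possible boundary, an integral test at the critical level, and Hausdorff dimensions. The same criterion holds for the Wiener process and the Wiener sheet. The proofs rely on a separation estimate for unions of convex Gaussian events.

## 1. Introduction and statement of the results

It has been known since Kahane [11] that a Wiener process $B$ has *slow points*. Almost surely, there are times $u$ with
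$$\limsup_{h\downarrow0}h^{-1/2}|B(u+h)-B(u)|<\infty ,$$
although the law of the iterated logarithm excludes this at almost every $u$. Davis [5] and Greenwood and Perkins [10] showed that the infimum of this limit over $u$ is $1$. Perkins [21] computed Hausdorff dimensions, and Davis and Perkins [6] treated critical square root boundaries. Existence and dimension results for other Gaussian processes are more recent (Esser and Loosveldt [9], Khoshnevisan and Lee [14]).

For the increments of the empirical process, the typical behaviour is well understood. Functional laws of the iterated logarithm at a fixed point are due to Mason [19] and Deheuvels and Mason [7]. Varron [23] proved that, almost surely, Strassen's law holds at Lebesgue almost every point of $[0,1]^d$. The points where the increments are unusually large were described by Deheuvels and Mason [8], following Orey and Taylor [20]. The points where they remain unusually small do not seem to have been studied.

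We therefore ask how slow the points of the null set left out in [23] can be, and which sets contain such points. We obtain:

- a necessary and sufficient condition for a compact set to contain a point that is slow for a given boundary (Theorem 1);
- the critical constant, the dimension of the slow points, and the second order behaviour of the slowest points (Theorem 2);
- explicit tests for the number of observations in a window (Theorem 3);
- the same results for the **Wiener process** and the Wiener sheet (Theorem 4). We know of no earlier capacity criterion for slow points, even for $B$.

Let $(U_i)_{i\ge1}$ be independent and uniform on $[0,1]^d$. We write $\lambda$ for Lebesgue measure, $|\cdot|$ for the maximum norm of a vector, and $\|\cdot\|$ for the supremum norm on $[0,1]^d$. Boxes have sides parallel to the axes, and $[u,v]$ is the box with corners $u$ and $v$.

The bandwidth is $a_n=a(n)$, where $a(1)=1$ and, for some $0<\gamma_1\le\gamma_2<1$,
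$$t^{\gamma_1}a(t)^d\ \text{ is nonincreasing},\qquad t^{\gamma_2}a(t)^d\ \text{ is nondecreasing}.\tag{1.1}$$
Up to finitely many terms, this covers every sequence $cn^{-\gamma/d}(\log n)^b$ with $0<\gamma<1$. The functional increments are
$$\Delta_n(u,x):=\frac{1}{\sqrt{na_n^d}}\sum_{i=1}^n\Big(\mathbf 1_{[u,u+a_nx]}(U_i)-\lambda([0,a_nx])\Big),\qquad x\in[0,1]^d .$$
Let $h\mapsto t(h)$ be the inverse function of $a$, and let $W$ be a white noise on $[0,\infty)\times\mathbb R^d$. The Gaussian counterpart of $\Delta_n$ is
$$X_h(u,x):=\frac{W\big([0,t(h)]\times[u,u+hx]\big)}{\sqrt{t(h)h^d}},\qquad 0<h\le1 .$$
We write $\Delta_n(u)$ and $X_h(u)$ for the corresponding functions of $x$.

We measure the increments by a seminorm $N\le\|\cdot\|$ on bounded functions, which does not vanish almost surely on the Wiener sheet. The main examples are $N(f)=\|f\|$ and $N(f)=|f(\mathbf 1)|$, where $\mathbf 1=(1,\dots,1)$.

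A *boundary* is a monotone function $\psi:(0,1]\to(0,\infty)$ with a finite positive limit at $0$. A point $u$ is *$\psi$-slow* if
$$N(\Delta_n(u))\le\psi(a_n)\quad\text{for all large }n.$$
Put
$$p_\psi(h):=\mathbb P\big(N(X_r(0))\le\psi(r)\ \text{for all } r\in[h,1]\big),\qquad p_\psi(0):=0,$$
$$\mathrm{Cap}_\psi(E):=\Big(\inf_\mu\iint\frac{\mu(du)\,\mu(dv)}{p_\psi(|u-v|)}\Big)^{-1},$$
where $\mu$ ranges over the probability measures on $E$. Throughout, $E$ is a nonempty compact subset of $[0,1)^d$, and $I\subset[0,1)^d$ is a closed hypercube with $\lambda(I)>0$.

**Theorem 1.** *Assume (1.1), and let $\psi$ be a boundary. The probability that $E$ contains a $\psi$-slow point is $1$ if $\mathrm{Cap}_\psi(E)>0$, and $0$ otherwise. In particular, $I$ almost surely contains a $\psi$-slow point if and only if*
$$\int_0^1\frac{h^{d-1}}{p_\psi(h)}\,dh<\infty .\tag{1.2}$$

For power bandwidths and constant boundaries $\psi\equiv\theta$, the kernel is a Riesz kernel. Write $L(u):=\limsup_nN(\Delta_n(u))$, and $\dim$ for Hausdorff dimension.

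**Theorem 2.** *Let $a_n=n^{-\gamma/d}$ with $0<\gamma<1$. There is a convex decreasing bijection $s$ of $(0,\infty)$ with the following properties.*

*(i) We have $p_\theta(h)\asymp h^{s(\theta)}$. Hence $E$ almost surely contains a $\theta$-slow point if and only if it has positive Riesz capacity of order $s(\theta)$.*

*(ii) Almost surely, for every $\theta$, the set $\{u\in E: L(u)\le\theta\}$ is empty if $s(\theta)>\dim E$, and has dimension $\dim E-s(\theta)$ if $s(\theta)<\dim E$.*

*(iii) Let $s(\theta^*)=d$. Almost surely $I$ contains no $\theta^*$-slow point, and for a constant $0<c^*<\infty$,*
$$\inf_{u\in I}\ \limsup_{n\to\infty}\ \log(1/a_n)\,\big(N(\Delta_n(u))-\theta^*\big)=c^* .$$

Thus Strassen's law fails, in the strongest way, somewhere on every compact set of positive dimension.

When $N(f)=|f(\mathbf 1)|$, the quantity $N(\Delta_n(u))$ is the standardised error of the naive density estimator at $u$, and everything is explicit. Let $\beta(\theta)$ be the principal Dirichlet eigenvalue of $-\frac12(\partial_x^2-x\partial_x)$ on $(-\theta,\theta)$. This is the exponent of Breiman [4]. Put $\tau(h):=\log(t(h)/h^d)$.

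**Theorem 3.** *Assume (1.1), and let $N(f)=|f(\mathbf 1)|$. For every boundary $\psi$,*
$$p_\psi(h)\asymp\exp\Big(-\int_h^1\beta(\psi(r))\,|d\tau(r)|\Big).\tag{1.3}$$
*In particular, $I$ almost surely contains a $\theta$-slow point if and only if*
$$\sum_{n\ge1} n^{\beta(\theta)-1}\,a_n^{d(1-\beta(\theta))}<\infty .$$
*If $a_n=n^{-\gamma/d}$, then $s=d(1+1/\gamma)\beta$ and $c^*=1/|s'(\theta^*)|$.*

Our last result concerns the Wiener sheet.

**Theorem 4.** *Let $W$ be a white noise on $\mathbb R^d$, and $X_h(u,x):=h^{-d/2}W([u,u+hx])$. Let $N(f)=\sup_{x\in\mathcal X}|f(x)|$, where $\mathcal X\subset[0,1]^d$ meets $(0,1]^d$. Theorems 1 and 2 hold with $X_h$ and $h\downarrow0$ in place of $\Delta_n$ and $a_n$. When $\mathcal X=\{\mathbf 1\}$, (1.3) holds with $\tau(h)=d\log(1/h)$.*

*In particular, a compact set $E\subset[0,1)$ almost surely contains a time $u$ with $|B(u+h)-B(u)|\le\theta\sqrt h$ for all small $h$ if and only if it has positive Riesz capacity of order $\beta(\theta)$. Moreover, almost surely,*
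$$\inf_{0\le u<1}\ \limsup_{h\downarrow0}\ \log(1/h)\Big(\frac{|B(u+h)-B(u)|}{\sqrt h}-1\Big)=\int_0^1e^{(1-x^2)/2}dx-1=0.4106\ldots$$

Condition (1.1) excludes the nonstandard regime $na_n^d\sim c\log\log n$ of [23]. We claim nothing in that regime, nor for one-sided constraints.

The sufficiency of positive capacity is a second moment estimate. The difficulty is necessity. Comparable criteria are known for percolation on trees (Lyons [18]) and for random coverings (Kahane [12], Anttila and Myllyoja [2], Zhou [24]), where different scales are independent. Here all scales depend on each other, and losing a constant factor at each scale would destroy the criterion. Two arguments avoid this loss.

- **A separation tool** (§2). Conditionally on a cube containing a slow point, an event of arbitrarily small probability, the noise around that cube remains tight. Its bootstrap structure is modelled on the separation lemmas of Kesten [13] and Lawler [16].
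- **An exact recursion** between the hitting probabilities of nested cubes (§3.2), in the spirit of [18]. Constants enter only through its quadratic term, so they do not accumulate.

One-point probabilities are handled by Gaussian convexity, which is also the setting of the boundary crossing exponents in [14]. Theorems 1 to 4 are proved in §§3 to 6.

## 2. A separation tool

In this section, and until the end of §3.2, we fix an arbitrary sequence $(\psi_k)_{k\ge0}$ in an interval $[\theta_0,\theta_1]\subset(0,\infty)$. The positive constants $c,C$ depend only on $d,\gamma_1,\gamma_2,N,\theta_0,\theta_1$, unless stated otherwise.

**Fact 2.1** (Anderson [1], Royen [22], Borell [3]). *Let $G$ be a centred Gaussian element of a separable Banach space, and let $A,B$ be closed, convex and symmetric.*

*(a) $\mathbb P(G+x\in A)\le\mathbb P(G\in A)$ for every $x$.*

*(b) $\mathbb P(G\in A\cap B)\ge\mathbb P(G\in A)\,\mathbb P(G\in B)$. Equivalently, $\mathbb P(G\in A\setminus B)\le\mathbb P(G\in A)\,\mathbb P(G\notin B)$.*

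*(c) If $q_1,\dots,q_m$ are continuous seminorms, $\log\mathbb P(q_i(G)\le y_i,\ i\le m)$ is concave in $(y_i)$.*

Put $\kappa:=\frac12-\frac{\gamma_1}4$ and $\rho:=2^{-1/4}$, and fix $\alpha\in(\kappa,\frac12)$. Note that $2^{-\alpha}<\rho$. Let $H(w)$ be the $\alpha$-Hölder seminorm of a function $w$. The following is a standard consequence of chaining and Gaussian concentration (see [17], Chapters 3 and 11).

**Fact 2.2.** *Let $w$ be a continuous centred Gaussian field on a box, with $\mathbb E(w(z)-w(z'))^2\le v^2|z-z'|^{2\alpha'}$ for some $\alpha'>\alpha$. Then $\mathbb P(H(w)>yv)\le Ce^{-cy^2}$, with constants depending only on the box, $\alpha$ and $\alpha'$. Moreover $\mathbb P(H(w)\le y)>0$ for every $y>0$.*

Put $t_k:=t(2^{-k})$. By (1.1), $2\le t_{k+1}/t_k\le 2^{d/\gamma_1}$. Define
$$V_k(u):=\sup_{2^{-k-1}\le h\le2^{-k}}N(X_h(u)),\qquad S_{j,T}:=\{u: V_k(u)\le\psi_k\ \text{ for } j\le k<T\},$$
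and $p_j:=\mathbb P(0\in S_{0,j})$. The sets $S_{j,T}$ are closed, and equal to $\mathbb R^d$ if $j\ge T$. Their laws are translation invariant.

For $R\subset\mathbb R^d$, the *noise in $R$* is the restriction of $W$ to $[0,\infty)\times R$. The variable $V_k(u)$ is a seminorm of the noise in $u+[0,2^{-k}]^d$. We write $V_k^R(u)$ when it is computed from the noise in $R$ alone. The *primitive* of the noise on a box is its distribution function, anchored at the lower corner.

*Rescaling to level $j$* means dividing times by $t_j$, multiplying lengths by $2^j$, and renormalising $W$. This gives a model that again satisfies (1.1), in which level $j$ has become level $0$.

By (1.1), the function $\omega(t):=t^{\kappa-1/2}a(t)^{-d/2}$ increases, and $\omega(t_{k+1})\ge2^{d/4}\omega(t_k)$. Put
$$M_j(R):=\omega(t_j)\sup_{0<t\le t_j}\ \sup_{B\text{ box}}\ t^{-\kappa}\big|W([0,t]\times(B\cap R))\big| .$$
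This definition is compatible with rescaling, and
$$V_k^R(u)\le M_{k+1}(R),\qquad M_k(R)\le\rho\,M_{k+1}(R).\tag{2.1}$$
In particular, $V_k^R(u)\le2\rho^{j-k}M_j(R)$ for $k<j$.

### 2.1 One-point and two-point probabilities

**Lemma 2.3.** *For a finite set $J$ of levels, let $F(y):=\log\mathbb P(V_k(0)\le y_k,\ k\in J)$. For $y,y'\in[\theta_0/2,\infty)^J$,*
$$|F(y)-F(y')|\le C\sum_{k\in J}|y_k-y_k'|,$$
*where $C$ does not depend on $\theta_1$. Moreover $p_{j+1}\ge cp_j$.*

**Proof.** After rescaling, $V_k(0)\le CH(w)$, where $w$ is the primitive on a fixed box. Hence $\mathbb P(V_k(0)\le\theta_0/4)\ge c$. By Fact 2.1(b), $p_{j+1}\ge cp_j$, and lowering $y_k$ to $\theta_0/4$ decreases $F$ by at most $\log(1/c)$. As a function of $y_k$, $F$ is concave and nondecreasing. Its slope on $[\theta_0/2,\infty)$ is therefore at most $4\log(1/c)/\theta_0$. $\Box$

**Lemma 2.4.** *Let $D$ be a cube with centre $z$ and half-side $b2^{-j}$, where $b\ge1$. Let $R\subset D$ be a union of at most two boxes, and write $V_k':=V_k^{R^c}$. With constants depending also on $b$, we have for all $y\ge0$*
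$$\mathbb P\big(\exists u\in D,\ \forall k<j:\ V'_k(u)\le\psi_k+y\rho^{j-k}\big)\le Ce^{Cy}p_j,\tag{2.2}$$
$$\mathbb P\big(\forall u\in D,\ \forall k<j:\ V'_k(u)\le\psi_k-\tfrac{\theta_0}{4}\rho^{j-k}\big)\ge c\,p_j .\tag{2.3}$$

**Proof.** Let $X'$ be $X$ computed from the noise outside $R$. Put
$$Y_k:=\sup_{u\in D}\ \sup_{2^{-k-1}\le h\le2^{-k}}\|X_h'(u)-X_h(z)\|,\qquad Y:=\max_{k<j}\rho^{k-j}Y_k .$$
These are seminorms of $W$, and $|V_k'(u)-V_k(z)|\le Y\rho^{j-k}$ on $D$.

Rescale to level $k$. Up to a bounded factor, $X'_h(u,x)-X_h(z,x)$ is then a sum of boundedly many increments of the primitive on a fixed box, between points at distance at most $2b2^{k-j}$. Hence $Y_k\le C2^{-\alpha(j-k)}H_k$, where the Hölder seminorms $H_k$ all have the same law. Since $2^{-\alpha}<\rho$, Fact 2.2 and a union bound give $\mathbb P(Y>y)\le Ce^{-cy^2}$. Facts 2.2 and 2.1(b) give
$$\mathbb P(Y\le\theta_0/4)\ge\prod_{i\ge1}\mathbb P\big(CH_0\le(2^\alpha\rho)^i\theta_0/4\big)>0 .$$

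The event in (2.3) contains
$$\{Y\le\theta_0/4\}\cap\{V_k(z)\le\psi_k-\tfrac{\theta_0}2\rho^{j-k},\ k<j\}.$$
So (2.3) follows from Fact 2.1(b) and Lemma 2.3.

For $l\ge1$, let $A_l:=\{V_k(z)\le\psi_k+(y+l)\rho^{j-k},\ k<j\}$. The event in (2.2) is contained in
$$A_1\cup\bigcup_{l\ge2}\big(A_l\cap\{Y>l-1\}\big).$$
By Fact 2.1(b) and Lemma 2.3, its probability is at most $Cp_j\sum_{l\ge1}e^{C(y+l)-c(l-1)^2}$. $\Box$

**Lemma 2.5.** *For $0\le j\le T$,*
$$p_j\,\mathbb P(0\in S_{j,T})\le p_T\le Cp_j\,\mathbb P(0\in S_{j,T}),\tag{2.4}$$
$$\mathbb P(u,v\in S_{0,T})\le Cp_T^2/p_j\quad\text{if }2^{-j}\le|u-v|<2^{1-j}.\tag{2.5}$$
*There are an integer $l_0$ and a function $\varrho:(0,\infty)\to(0,1)$, with $\varrho(0+)=0$, such that*
$$\mathbb P\big(V_k(0)\le\theta,\ j\le k<j+l\big)\le\varrho(\theta)^{\lfloor l/l_0\rfloor}.\tag{2.6}$$

**Proof.** The first inequality in (2.4) is Fact 2.1(b). For the second, condition on the noise in $R=[0,2^{-j}]^d$, which determines $\{0\in S_{j,T}\}$. By Fact 2.1(a) and (2.2), the conditional probability of $\{0\in S_{0,j}\}$ is at most $Cp_j$.

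For (2.5), condition on the noise in the union of $u+[0,2^{-j}]^d$ and $v+[0,2^{-j}]^d$. These cubes have disjoint interiors, so the same argument gives the bound $Cp_j\,\mathbb P(0\in S_{j,T})^2$. Now apply (2.4).

Let $Z_l$ be $X_1(0)$ computed from the noise outside $[0,2^{-l}]^d$. It converges uniformly to the Wiener sheet $X_1(0)$, so $N(Z_{l_0})$ is not almost surely zero for some $l_0$. By the Hahn–Banach theorem, $N(Z_{l_0})$ dominates the modulus of a nondegenerate Gaussian variable. Hence $\varrho(\theta):=\mathbb P(N(Z_{l_0})\le\theta)$ has the stated properties.

The noise in $[0,2^{-k-l_0}]^d$ determines $V_{k'}(0)$ for all $k'\ge k+l_0$. Given this noise, $\{V_k(0)\le\theta\}$ has probability at most $\varrho(\theta)$, by Fact 2.1(a). Applying this for $k=j,j+l_0,\dots$ gives (2.6). $\Box$

### 2.2 Separation

Fix an integer $T$. Let $\mathcal D_j$ be the set of closed dyadic cubes of side $2^{-j}$ that are contained in $[0,1]^d$ and meet $E$. For $Q\in\mathcal D_j$, put
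$$Q^+:=Q+[0,2^{-j}]^d,\qquad G(Q):=\{E\cap Q\cap S_{j,T}\ne\emptyset\}.$$
The event $G(Q)$ is determined by the noise in $Q^+$. With $\epsilon:=\theta_0/16$, define
$$r(Q):=\mathbb P(G(Q)),\qquad\sigma(Q):=\mathbb P\big(G(Q),\ M_j(Q^+)\le\epsilon\big).$$
Since $G(Q)$ is not convex, Fact 2.1 does not apply to it. The next proposition takes its place.

**Proposition 2.6.** *Uniformly in $E$, $T$, $j$ and $Q\in\mathcal D_j$,*
$$\sigma(Q)\ge c\,r(Q),\qquad\mathbb P\big(G(Q),\ M_j(Q^+)>y\big)\le Ce^{-cy^2}r(Q)\quad(y\ge0).$$

**Proof.** Translate and rescale so that $j=0$, $Q=[0,1]^d$ and $Q^+=[0,2]^d$. Let $w$ be the primitive on $[0,2]\times Q^+$, and put $H(Q):=H(w)$. Since $w$ vanishes on the lower faces, $|w(t,x)|\le H(Q)t^\alpha$. Therefore $M_j(Q^+)\le CH(Q)$.

**Step 1: extension by one level.** We claim that, for a constant $c_0>0$,
$$\sigma(Q)\ge c_0\,\sigma(Q')\qquad\text{if } Q'\in\mathcal D_{j+1},\ Q'\subset Q.\tag{2.7}$$
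The event $\{M_{j+1}(Q^+\setminus Q'^+)\le(\rho^{-1}-1)\epsilon\}$ is independent of the noise in $Q'^+$. By rescaling and Fact 2.2, it has probability at least $c_0$. Intersect it with the event defining $\sigma(Q')$. Then $M_{j+1}(Q^+)\le\epsilon/\rho$. By (2.1), we get $M_j(Q^+)\le\epsilon$, and $V_j(u)\le\epsilon/\rho\le\psi_j$ for all $u\in Q$. This proves (2.7).

**Step 2: large noise is independent of survival at finer levels.** Fix $\zeta>0$ with $1-4\zeta>2\alpha$. We claim that
$$\mathbb P\big(G(Q),H(Q)>y\big)\le C\sum_{i\ge1}e^{-cy^24^{\zeta i}}\sum_{Q'\in\mathcal D_{j+i},\,Q'\subset Q}r(Q').\tag{2.8}$$
For $Q'$ as in this sum, let $Q''$ be its dyadic parent. Let $w_{Q'}$ be the part of $w$ produced by the noise in $Q''^+\setminus Q'^+$. This field is independent of $G(Q')$, and
$$\mathbb E\big(w_{Q'}(z)-w_{Q'}(z')\big)^2\le C\min(|z-z'|,2^{-i})\le C2^{-4\zeta i}|z-z'|^{1-4\zeta}.$$
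By Fact 2.2,
$$\mathbb P\big(H(w_{Q'})>y(2^\zeta-1)2^{-\zeta i}\big)\le Ce^{-cy^24^{\zeta i}}.$$

On $G(Q)$, choose $u\in E\cap Q\cap S_{j,T}$ and nested cubes $Q\supset Q_1\supset Q_2\supset\cdots$ containing $u$, with $Q_i\in\mathcal D_{j+i}$. Every event $G(Q_i)$ occurs. By continuity of the primitive, $w=\sum_iw_{Q_i}$ pointwise, so $H(w)\le\sum_iH(w_{Q_i})$. If $H(w)>y$, then $H(w_{Q_i})>y(2^\zeta-1)2^{-\zeta i}$ for some $i$. A union bound gives (2.8).

**Step 3: bounded noise can be removed.** We claim that for each $y\ge1$ there is $c(y)>0$ such that
$$\sigma(Q)\ge c(y)\,\mathbb P\big(G(Q),H(Q)\le y\big).\tag{2.9}$$
Put $\eta:=4^{-d}\epsilon$. There is a finite family of smooth functions $g$, vanishing on the lower faces and depending only on $y$ and the fixed parameters, such that every primitive $w$ with $H(w)\le y$ satisfies
$$|w(t,x)-g(t,x)|\le\eta t^\kappa\quad\text{on }[0,2]^{d+1}\tag{2.10}$$
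for one of them.

To obtain the family, take a fine uniform net of the Hölder ball, using the Arzelà–Ascoli theorem. Shift each element slightly away from the lower faces and mollify it, which does not increase $H$. Then $|w-g|$ is uniformly small and at most $2yt^\alpha$. This gives (2.10), because $\alpha>\kappa$.

Choose $g$ so that the event $A$ on which $G(Q)$, $H(Q)\le y$ and (2.10) all hold satisfies
$$\mathbb P(A)\ge c(y)\,\mathbb P(G(Q),H(Q)\le y).$$
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\dot f$ be the full mixed derivative of $\chi(t)g(t,x)$ on $[0,2]^{d+1}$, extended by zero. The shifted noise $\widetilde W:=W-\dot f$ has primitive
$$\widetilde w=(1-\chi)w+\chi(w-g)\quad(t\le2),\qquad\widetilde w=w\quad(t\ge2).$$

On $A$, the noise $\widetilde W$ has $M_0(Q^+)\le2^d\eta\le\epsilon$. Let $u\in Q$. The function $X_h(u)$ is unchanged if $t(h)\ge2$. Otherwise $h>1/2$, and $X_h(u)$ is replaced by a convex combination of itself and a function of norm at most $2^{3d/2}\eta\le\theta_0$. Hence every point of $Q\cap S_{0,T}$ still satisfies its constraints. So, on $A$, the noise $\widetilde W$ belongs to the event defining $\sigma(Q)$.

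By the Cameron–Martin formula,
$$\sigma(Q)\ge\mathbb E\Big[\mathbf 1_A\exp\Big(W(\dot f)-\tfrac12\int\dot f^2\Big)\Big].$$
Integration by parts bounds $|W(\dot f)|$ by a constant depending on $g$, times $\sup|w|\le2y$. This proves (2.9).

**Step 4: conclusion.** Let $\Theta$ be the supremum of $r(Q)/\sigma(Q)$ over all levels and all cubes. It is finite. Indeed, $\sigma(Q)$ is a fixed positive number for cubes of level at least $T$, and (2.7) covers the other levels.

In (2.8) we have $r(Q')\le\Theta\sigma(Q')\le\Theta c_0^{-i}\sigma(Q)$. Hence, for $y\ge1$,
$$\mathbb P\big(G(Q),H(Q)>y\big)\le C\Theta\sigma(Q)\sum_{i\ge1}\Big(\frac{2^d}{c_0}\Big)^ie^{-cy^24^{\zeta i}}\le C_1e^{-cy^2}\,\Theta\,\sigma(Q).\tag{2.11}$$
Choose $y_0\ge 1$ with $C_1e^{-cy_0^2}\le1/2$. Adding (2.9) and (2.11) gives $\Theta\le1/c(y_0)+\Theta/2$, so $\Theta\le2/c(y_0)$. This is the first assertion. The second follows from (2.11) and $M_j(Q^+)\le CH(Q)$. $\Box$

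We now restore the constraints at the coarse levels. Put
$$F(Q):=\{E\cap Q\cap S_{0,T}\ne\emptyset\},\qquad q(Q):=\mathbb P(F(Q)).$$

**Corollary 2.7.** *Let $j\le T$. For $Q\in\mathcal D_j$,*
$$c\,p_j\,r(Q)\le q(Q)\le Cp_j\,r(Q).\tag{2.12}$$
*If $A,B\in\mathcal D_j$ are disjoint and at distance at most $b2^{-j}$, then*
$$\mathbb P\big(F(A)\cap F(B)\big)\ge c(b)\,\frac{q(A)\,q(B)}{p_j}.\tag{2.13}$$

**Proof.** Take $R=Q^+$ in Lemma 2.4. For $k<j$,
$$V_k'(u)\le V_k(u)+2\rho^{j-k}M_j(Q^+),$$
and $V'$ is independent of the noise in $Q^+$. By (2.2) and Proposition 2.6,
$$q(Q)\le\sum_{l\ge1}\mathbb P\big(G(Q),\ l-1\le M_j(Q^+)<l\big)\,Ce^{Cl}p_j\le Cp_jr(Q).$$

Now take $R=A^+\cup B^+$. Since $A$ and $B$ are disjoint, $A^+$ and $B^+$ have disjoint interiors. So the events defining $\sigma(A)$ and $\sigma(B)$ and the event in (2.3) are independent. On their intersection, for $u\in A\cup B$ and $k<j$,
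$$V_k(u)\le V_k'(u)+4\epsilon\rho^{j-k}\le\psi_k .$$
Hence
$$\mathbb P(F(A)\cap F(B))\ge c(b)\,p_j\,\sigma(A)\sigma(B)\ge c(b)\,p_j\,r(A)r(B).$$
The upper bound in (2.12) turns this into (2.13). The same argument with a single cube gives the lower bound in (2.12). $\Box$

## 3. Proof of Theorem 1

Define $K(r):=1/p_j$ for $2^{-j}\le r<2^{1-j}$, and $K(0):=\infty$. Let $\mathrm{Cap}_K$ be the capacity associated with the kernel $K(|u-v|)$. By (2.4) and (2.6), we can fix an integer $m$ such that
$$p_{j+m}\le\tfrac12\,3^{-d}p_j\quad\text{for all }j.\tag{3.1}$$
Together with $p_{j+1}\ge cp_j$, this gives, for $0\le r\le1$,
$$K(r)\asymp1+\sum_{j\in m\mathbb N}\frac{\mathbf 1\{r<2^{-j}\}}{p_j},\tag{3.2}$$
where $\mathbb N$ includes $0$. The core of the theorem is the following estimate.

**Proposition 3.1.** *We have $c\,\mathrm{Cap}_K(E)\le\mathbb P(E\cap S_{0,\infty}\ne\emptyset)\le C\,\mathrm{Cap}_K(E)$.*

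By compactness, this probability is the decreasing limit of $\mathbb P(E\cap S_{0,T}\ne\emptyset)$ as $T\to\infty$.

### 3.1 Lower bound

Let $\mu$ be a probability measure on $E$, and put $\mu_T:=p_T^{-1}\mathbf 1_{S_{0,T}}\,\mu$. Then $\mathbb E\mu_T(E)=1$. By (2.5), and by the trivial bound $p_T$ when $|u-v|<2^{-T}$,
$$\mathbb P(u,v\in S_{0,T})\le Cp_T^2\,K(|u-v|).\tag{3.3}$$
The Cauchy–Schwarz inequality now gives
$$\mathbb P(E\cap S_{0,T}\ne\emptyset)\ge\frac1{\mathbb E\mu_T(E)^2}\ge c\Big(\iint K(|u-v|)\,\mu(du)\mu(dv)\Big)^{-1}.$$

### 3.2 Upper bound

**Step 1: a recursion.** Take $T\in m\mathbb N$, and consider only the levels $j\in m\mathbb N$ with $j\le T$. The *children* of $Q\in\mathcal D_j$ are the cubes of $\mathcal D_{j+m}$ contained in $Q$. Let $\Sigma(Q)$ be the sum of $q(A)$ over the children $A$ of $Q$.

The event $F(Q)$ is the union of the events $F(A)$. So $q(Q)\le\Sigma(Q)-\mathbb P(F(A)\cap F(B))$ for any two distinct children. Average this over the disjoint pairs, if there are any. By (2.13) and $p_{j+m}\le p_j$,
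$$q(Q)\le\Sigma(Q)-\frac c{p_j}\sum_{A\cap B=\emptyset}q(A)q(B).\tag{3.4}$$

Define weights by $\pi([0,1]^d):=1$ and $\pi(A):=\pi(Q)q(A)/\Sigma(Q)$ for each child $A$ of $Q$. Then
$$\frac{\pi(Q)^2}{\Sigma(Q)}=\sum_A\frac{\pi(A)^2}{q(A)}.$$
Since $1/(\Sigma-y)\ge1/\Sigma+y/\Sigma^2$, inequality (3.4) yields
$$\frac{\pi(Q)^2}{q(Q)}\ge\sum_A\frac{\pi(A)^2}{q(A)}+\frac c{p_j}\sum_{A\cap B=\emptyset}\pi(A)\pi(B).\tag{3.5}$$
The first sum on the right has coefficient exactly $1$.

**Step 2: a measure of finite energy.** Put $e_j:=\sum_{Q\in\mathcal D_j}\pi(Q)^2$. A dyadic cube meets at most $3^d$ cubes of its own level. Hence the last sum in (3.5), added over $Q\in\mathcal D_j$, is at least $e_j-3^de_{j+m}$. At level $T$, (2.12) gives $q(A)\le Cp_T$. Summing (3.5) over all cubes and using (3.1), we obtain
$$\frac1{q([0,1]^d)}\ge c\Big(\frac{e_T}{p_T}+\sum_{j<T}\frac{e_j-3^de_{j+m}}{p_j}\Big)\ge\frac c2\sum_{j\le T}\frac{e_j}{p_j}.\tag{3.6}$$

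For each $A\in\mathcal D_T$, place the mass $\pi(A)$ at a point of $E\cap A$. This defines a probability measure $\pi_T$ on $E$, with
$$\pi_T\otimes\pi_T\big(|u-v|<2^{-j}\big)\le3^de_j .$$
Let $\mu$ be a weak limit point of $\pi_T$ as $T\to\infty$. The sets $\{|u-v|<2^{-j}\}$ are open. So (3.2), (3.6) and Fatou's lemma give
$$\iint K(|u-v|)\,\mu(du)\mu(dv)\le\frac C{\mathbb P(E\cap S_{0,\infty}\ne\emptyset)}.$$
This proves Proposition 3.1. $\Box$

### 3.3 Return to the empirical process

**Step 1: the zero-one law.** We claim that
$$\mathbb P\big(\exists u\in E:\ V_k(u)\le\psi_k\text{ for all large }k\big)=\mathbf 1\{\mathrm{Cap}_K(E)>0\}.\tag{3.7}$$

Suppose that $\mathrm{Cap}_K(E)=0$. By Proposition 3.1 and (2.12), $r(Q)\to0$ as $T\to\infty$ for every fixed $Q$. So $E\cap S_{j,\infty}=\emptyset$ almost surely, for every $j$.

Suppose that $\mathrm{Cap}_K(E)>0$, and put $\psi_k':=\psi_k-\frac{\theta_0}2(k+1)^{-2}$. By Lemma 2.3, the kernels of $\psi$ and $\psi'$ are comparable. Hence the event
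$$\bigcup_{l\ge1}\big\{\exists u\in E:\ V_k(u)\le\psi_k'+l2^{-k/2}\ \text{ for all }k\big\}$$
has positive probability. Expand $W$ in an orthonormal basis of bounded, compactly supported functions. Changing finitely many coefficients changes $V_k(u)$ by $O(2^{-k/2})$, uniformly in $u$. The displayed event is therefore a tail event, and has probability $1$. This proves (3.7).

**Step 2: a coupling.** An unspecified polynomial rate is enough.

**Lemma 3.2.** *The sequence $(U_i)$ and the noise $W$ can be constructed together so that, for some $\delta>0$, almost surely,*
$$\sup\big\{\|\Delta_n(u)-X_h(u)\|:\ u\in[0,1-a_n]^d,\ a_{n+1}\le h\le a_n\big\}=O(n^{-\delta}).$$

**Proof.** Let $\Pi$ be a unit Poisson process on $[0,\infty)\times[0,1]^d$. List its points as $(\Gamma_i,U_i)$ with $\Gamma_1<\Gamma_2<\cdots$, and put $\nu:=\Pi-\lambda$.

Let $\eta:=(1-\gamma_2)/(4d+4)$. Cut each layer $[2^l,2^{l+1})\times[0,1]^d$, $l\ge0$, into congruent cells. Their time side is of order $2^{(1-\eta)l}$, and their space sides are of order $2^{-\eta l}a(2^l)$.

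By [15], a Poisson variable of mean $v$ can be coupled with an $\mathcal N(v,v)$ variable so that their distance exceeds $C\log(2+v)+y$ with probability at most $Ce^{-cy}$. Use this coupling independently in each cell, and complete $\Pi$ and $W$ from their conditional laws. Layer $l$ has $2^{O(l)}$ cells. So, almost surely, $\nu$ and $W$ differ by $O(l+1)$ on every cell of layer $l$.

Also, almost surely, for all large $n$ and all boxes $R\subset[0,2n]\times[0,1]^d$,
$$|\nu(R)|+|W(R)|\le C\big(\sqrt{\lambda(R)\log n}+\log n\big).\tag{3.8}$$
For the polynomially many boxes with vertices on a grid of mesh $n^{-6}$, this follows from Bernstein's inequality, Gaussian tails and the Borel–Cantelli lemma. It extends to all boxes by monotonicity of $\Pi$ and Hölder continuity of the primitive of $W$.

Let $t\le2n$, and let $B\subset[0,1]^d$ be a box with sides at most $a_n$. The box $[0,t]\times B$ meets $O(\log n)$ layers. In each of them it consists of $O(n^{(d+1)\eta})$ whole cells and at most $2d+1$ further boxes. Each further box has volume $O(n^{1-\eta}a_n^d)$, because $t^{1-\eta}a(t)$ increases. The same volume bound holds for the part with time in $[0,1)$. Therefore $\nu$ and $W$ differ on $[0,t]\times B$ by
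$$O\Big(\big(n^{(d+1)\eta}+(n^{1-\eta}a_n^d)^{1/2}\big)\log^2n\Big).$$
Since $na_n^d\ge n^{1-\gamma_2}$, this is $O(n^{-\delta}\sqrt{na_n^d})$ for some $\delta>0$.

Finally, with $B=[u,u+a_nx]$,
$$\sqrt{na_n^d}\,\Delta_n(u,x)=\nu([0,\Gamma_n]\times B)+(\Gamma_n-n)\lambda(B).$$
Eventually $|\Gamma_n-n|\le\sqrt n\log n$, so the last term contributes at most $a_n^{d/2}\log n$ to $\Delta_n$. The boxes $[0,\Gamma_n]\times B$ and $[0,t(h)]\times[u,u+hx]$ differ by at most $d+1$ boxes of volume $O(a_n^d\sqrt n\log n)$. The two normalisations have ratio $1+O(1/n)$. Applying (3.8) and decreasing $\delta$ completes the proof. $\Box$

**Step 3: conclusion.** Let $\psi$ be a boundary. For large $k$, let $\psi_k^-$ be the infimum of $\psi$ on $[2^{-k-1},2^{1-k}]$ minus $k^{-2}$, and let $\psi_k^+$ be its supremum plus $k^{-2}$. For the remaining $k$, use $\inf\psi$ and $\sup\psi$.

Since $\psi$ is monotone and bounded, $\sum_k(\psi_k^+-\psi_k^-)<\infty$. By Lemma 2.3, the kernels of both sequences are comparable to $1/p_\psi$.

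By Lemma 3.2, the following holds almost surely for all $u\in E$. If $V_k(u)\le\psi_k^-$ for all large $k$, then $u$ is $\psi$-slow. If $u$ is $\psi$-slow, then $V_k(u)\le\psi_k^+$ for all large $k$. The first assertion of Theorem 1 now follows from (3.7).

Every probability measure $\mu$ on $I$ satisfies $\mu\otimes\mu(|u-v|<2^{-j})\ge c2^{-dj}$, and normalised Lebesgue measure attains this order. By (3.2), $I$ has positive capacity if and only if $\sum_j2^{-dj}/p_j<\infty$. This is (1.2). $\Box$

## 4. Proof of Theorem 2

Here the model is invariant under rescaling. We write $p_j(\theta)$ and $S_{j,T}(\theta)$ when $\psi_k\equiv\theta$.

**Step 1: the exponent.** By (2.4),
$$p_j(\theta)p_l(\theta)\le p_{j+l}(\theta)\le Cp_j(\theta)p_l(\theta).$$
Fekete's lemma, applied to both inequalities, gives a number $s(\theta)$ with
$$C^{-1}2^{-js(\theta)}\le p_j(\theta)\le2^{-js(\theta)}.$$
The function $s$ is nonincreasing, and it is convex by Fact 2.1(c). By (2.6) and the last display,
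$$-l_0^{-1}\log_2\varrho(\theta)\le s(\theta)\le-\log_2p_1(\theta).$$
So $s$ is positive, tends to $\infty$ at $0$, and tends to $0$ at $\infty$. It is therefore a decreasing bijection of $(0,\infty)$. With Theorem 1, this proves (i).

**Step 2: dimensions.** By Lemma 3.2, $L(u)=\limsup_kV_k(u)$ on $E$. Thus $\{u\in E:L(u)<\theta\}$ is the union of the compact sets $E\cap S_{l,\infty}(\theta')$, over integers $l$ and rationals $\theta'<\theta$. Its dimension is a tail variable in the sense of §3.3, hence almost surely constant.

By (2.2) with $R=\emptyset$ and rescaling, a cube of side $2^{-j}$, $j\ge l$, meets $S_{l,\infty}(\theta')$ with probability at most $C2^{-(j-l)s(\theta')}$. Apply this to economical dyadic covers of $E$. Almost surely, $E\cap S_{l,\infty}(\theta')$ is empty if $s(\theta')>\dim E$, and has dimension at most $\dim E-s(\theta')$ otherwise.

Conversely, let $0<\xi<\dim E-s(\theta')$. By Frostman's lemma, $E$ carries a probability measure $\mu$ of finite $(\xi+s(\theta'))$-energy. By (3.3), the measures $\mu_T$ of §3.1 have masses bounded in $L^2$ and $\xi$-energies bounded in $L^1$.

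The Paley–Zygmund and Markov inequalities give $c,C>0$ such that, for each $T$, with probability at least $c$, the mass is at least $1/2$ and the energy is at most $C$. With probability at least $c$ this happens for infinitely many $T$. A weak limit is then a nonzero measure of finite $\xi$-energy on $E\cap S_{0,\infty}(\theta')$. This set therefore has dimension at least $\xi$ with positive probability.

These bounds and the zero-one law determine the dimension of $\{u\in E:L(u)<\theta\}$ for all rational $\theta$. Monotonicity in $\theta$ and continuity of $s$ give (ii).

**Step 3: the critical window.** Let $\psi_k=\theta^*+\delta_k$, with $1\ge\delta_0\ge\delta_1\ge\cdots\ge0$. We claim that
$$c_1\sum_{k<T}\delta_k-C\le\log(2^{dT}p_T)\le C\sum_{k<T}\delta_k,\tag{4.1}$$
where $c_1:=(d-s(\theta^*+1))\log2>0$ and $C$ does not depend on $(\delta_k)$. The upper bound is Lemma 2.3.

For the lower bound, write $(\psi_k)_{k<T}$ as a convex combination of the sequences $\theta^*+\mathbf 1\{k<l\}$, $0\le l\le T$. The weights $w_l$ satisfy $\sum_llw_l=\sum_{k<T}\delta_k$. By Fact 2.1(b), the probability attached to the $l$-th sequence is at least
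$$p_l(\theta^*+1)\,p_{T-l}(\theta^*)\ge c\,2^{-dT}e^{c_1l}.$$
Concavity, Fact 2.1(c), gives (4.1).

Now consider $\psi(h)=\theta^*+y/\log(e/h)$ with $y\ge0$. By (4.1) and Lemma 2.3, the integral (1.2) diverges for small $y$, including $y=0$, and converges for large $y$. Let $c^*$ be the infimum of the values of $y$ for which it converges. Theorem 1, applied to rational $y$, gives (iii). $\Box$

## 5. Proof of Theorem 3

A direct computation gives
$$\mathrm{Cov}\big(X_h(0,\mathbf 1),X_{h'}(0,\mathbf 1)\big)=e^{-|\tau(h)-\tau(h')|/2}.$$
In the clock $\tau$, this process is thus the stationary Ornstein–Uhlenbeck process with generator $\frac12(\partial_x^2-x\partial_x)$. Level $k$ has duration $\ell_k:=\tau(2^{-k-1})-\tau(2^{-k})$, which stays in a compact subset of $(0,\infty)$.

Let $P_\theta^\ell$ be the semigroup killed outside $(-\theta,\theta)$, acting on $L^2$ of the standard Gaussian law. Its norm is $e^{-\ell\beta(\theta)}$. Let $\phi_\theta\ge0$ be its normalised principal eigenfunction, extended by zero. With $\psi_k:=\psi(2^{-k})$,
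$$p_j=\big\langle1,P_{\psi_0}^{\ell_0}\cdots P_{\psi_{j-1}}^{\ell_{j-1}}1\big\rangle\le\exp\Big(-\sum_{k<j}\ell_k\beta(\psi_k)\Big).$$

For the converse we use standard facts on regular Sturm–Liouville problems. The function $\beta$ is smooth, and uniformly for $\theta,\theta',\ell$ in compact subsets of $(0,\infty)$,
$$\phi_\theta\le C,\qquad\|\phi_\theta-\phi_{\theta'}\|_2\le C|\theta-\theta'|,\qquad|P^\ell_\theta f|\le C\|f\|_2\,\phi_\theta .$$
Consequently,
$$P_\theta^\ell\phi_{\theta'}\ge e^{-\ell\beta(\theta)}\big(1-C|\theta-\theta'|\big)\phi_\theta .$$
The series $\sum_k|\psi_{k+1}-\psi_k|$ converges. By Lemma 2.3 we may change finitely many $\psi_k$, and so assume that all its terms are at most $1/(2C)$. Iterating the last inequality from $1\ge c\phi_{\psi_j}$ gives
$$p_j\ge c\exp\Big(-\sum_{k<j}\ell_k\beta(\psi_k)\Big).$$
As $\psi$ is monotone and $\beta$ is locally Lipschitz, this sum differs from the integral in (1.3) by $O(1)$. This proves (1.3).

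For a constant boundary, (1.2) becomes $\sum_jt_j^{\beta(\theta)}2^{-dj(1-\beta(\theta))}<\infty$. This is the stated series, grouped over the ranges $t_j\le n<t_{j+1}$.

If $a_n=n^{-\gamma/d}$, then $\tau(h)=d(1+1/\gamma)\log(1/h)$, which identifies $s$. For $\psi(h)=\theta^*+y/\log(e/h)$, (1.3) gives
$$h^d/p_\psi(h)\asymp\big(\log(e/h)\big)^{-y|s'(\theta^*)|}.$$
So (1.2) holds if and only if $y|s'(\theta^*)|>1$. $\Box$

## 6. Proof of Theorem 4

Delete the time variable everywhere, take $\alpha=3/8$, and put
$$M_j(R):=2^{dj/2}\sup_{B\text{ box}}|W(B\cap R)|.$$
Then (2.1) holds and the model is invariant under rescaling. Lemma 3.2 is not needed. The other arguments of §§2 to 5 are unchanged, except for Step 3 of Proposition 2.6, where we used a cutoff in time. We prove (2.9) with a cutoff in space.

Normalise as in that proof, so that $w$ is the primitive on $[0,2]^d$. Write $g[z,v]$ for the signed rectangular increment of a function $g$ between $z$ and $v$. Given $y\ge1$, we choose $b>0$ small and then $\eta\le b/2$ much smaller.

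Using finite nets, we find a point $z\in Q$ and a smooth function $g$ such that the following event $A$ has probability at least $c(y)\,\mathbb P(G(Q),H(Q)\le y)$:
$$H(w)\le y,\qquad\sup|w-g|\le\eta,\qquad|u-z|\le\eta\ \text{ for some }u\in E\cap Q\cap S_{0,T}.$$

Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-b,b]$ and to $0$ outside $[-2b,2b]$. Put
$$\chi(v):=1-\prod_{i=1}^d\varphi(v_i-z_i),\qquad f(v):=\chi(v)\,g[z,v].$$
Let $\dot f$ be the full mixed derivative of $f$ on $[0,2]^d$, and $\widetilde W:=W-\dot f$. The values of $\widetilde W$ on boxes are the rectangular increments of the function
$$v\mapsto(1-\chi(v))\,w[z,v]+\chi(v)\,(w-g)[z,v].$$
On $A$, this function is bounded by $C(yb^\alpha+\eta)$. So $\widetilde W$ has $M_0(Q^+)\le\epsilon$ when $b$ and $\eta$ are small.

It remains to check that $u$ still satisfies its constraints. Let $v=u+hx$, with $h\le1$ and $x\in\mathcal X$. Every corner $v'\ne v$ of $[u,v]$ has a coordinate within $\eta$ of that of $z$. Hence $|g[z,v']|\le Cy\eta^\alpha$, and also $\chi(v')\le\chi(v)$. Moreover, $|g[z,v]-w[u,v]|\le Cy\eta^\alpha$. Therefore
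$$\widetilde W([u,v])=(1-\chi(v))\,W([u,v])+\chi(v)\,R_v,\qquad|R_v|\le Cy\eta^\alpha .$$
If $\chi(v)>0$, then $h\ge b/2$. Choose $\eta$ so that $Cy\eta^\alpha\le\theta_0(b/2)^{d/2}$. By convexity, all the constraints of $u$ are preserved. The Cameron–Martin formula now gives (2.9) as before.

For $\mathcal X=\{\mathbf 1\}$, the process $X_h(0,\mathbf 1)$ is an Ornstein–Uhlenbeck process in the clock $d\log(1/h)$. So §5 applies, and $s=d\beta$.

Finally, let $d=1$. The function $1-x^2$ is the principal eigenfunction on $(-1,1)$, with eigenvalue $1$, so $\theta^*=1$. Hadamard's formula for the derivative of a Dirichlet eigenvalue gives
$$c^*=\frac1{|\beta'(1)|}=\frac{\int_{-1}^1(1-x^2)^2e^{-x^2/2}\,dx}{4e^{-1/2}}=\int_0^1e^{(1-x^2)/2}\,dx-1 .\qquad\Box$$
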